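# A short proof of the Ragusa–Zappalà theorem on the graded Betti numbers of almost complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ragusa and Zappalà characterized the graded Betti numbers of almost complete intersections of codimension three. The known proofs link to a Gorenstein ideal and must then remove an unwanted pair of degrees from its resolution. We show that the pair disappears when one equation of the link is changed. This gives a short proof of the full theorem from Gorenstein duality, the Buchsbaum–Eisenbud theorem and prime avoidance.

## 1. The theorem

Let $k$ be an infinite field, $R=k[x,y,z]$ and $\mathfrak m=(x,y,z)$. All ideals are homogeneous. Call a proper ideal $I$ *Artinian* if $R/I$ has finite length. Its *Betti sequence* is the triple of multisets $(D,E,F)$ in the minimal resolution
$$0\to\bigoplus_{h\in F}R(-h)\to\bigoplus_{h\in E}R(-h)\to\bigoplus_{h\in D}R(-h)\to R\to R/I\to0.$$
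It is a *complete intersection* if $|D|=3$, an *almost complete intersection* if $|D|=4$, and *Gorenstein* if $|F|=1$.

We write $\mu_X(s)$ for the multiplicity of $s$ in a multiset $X$. The operations $\sqcup$, $\cap$ and $\setminus$ take the sum, the minimum and the truncated difference of multiplicities. The multiset $n\pm X$ is formed elementwise. Three-element multisets are compared componentwise after being put in increasing order.

For a Gorenstein Betti sequence $\beta$, let $\operatorname{mci}\beta$ be the least triple of degrees of a complete intersection contained in some ideal with Betti sequence $\beta$. Its existence is proved at the end of §2.

Let $D,E,F$ be finite multisets of positive integers, with $D=\{d_0\le d_1\le d_2\le d_3\}$. Put
$$D^*=\{d_1,d_2,d_3\},\qquad \sigma=d_1+d_2+d_3,\qquad \theta=\sigma-d_0,\qquad d=\sigma+d_0,$$
$$\widehat E=E\setminus(d-F),\qquad S=D^*\cap(\sigma-\widehat E),\qquad \overline D=D^*\setminus S.$$
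Let $T=\{\theta/2\}$ if $\theta/2\in S$ and $|F|+|\overline D|$ is even, and let $T=\emptyset$ otherwise. Finally put
$$G_0=(\sigma-F)\sqcup\overline D\sqcup T.$$

**Theorem** (Ragusa–Zappalà [RZ, Theorem 3.6]). *The triple $(D,E,F)$ is the Betti sequence of an Artinian almost complete intersection if and only if the following hold.*

1. *$|F|\ge2$, $\;|E|=|F|+3$, $\;d-F\subseteq E$, and $\widehat E=(d_0+\overline D)\sqcup(\sigma-S)$.*
2. *$\beta=(G_0,\ \theta-G_0,\ \{\theta\})$ is the Betti sequence of an Artinian Gorenstein ideal.*
3. *Writing $\operatorname{mci}\beta=(e_1\le e_2\le e_3)$, we have $d_i\ge e_i$ for $i=1,2,3$. Moreover, for each $s\in S\setminus T$, we have $d_i>e_i$ for $i=\min\{j\ge1: d_j=s\}+\mu_{S\setminus T}(s)-1$.*

In [RZ], our $\sigma$, $\theta$ and $\theta-G_0$ are called $\vartheta_Z$, $\vartheta_G$ and $G_1$, and condition 1 is called "aci-type". By taking Artinian reductions and cones, the same statement covers almost complete intersection subschemes of codimension three in $\mathbb P^r$.

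### Earlier proofs

The proof in [RZ] links an almost complete intersection to a Gorenstein ideal by a complete intersection of degrees $D^*$. The difficulty is that the Gorenstein ideal may have two more generators than $G_0$ prescribes, in degrees $a$ and $\theta-a$. The authors delete these degrees numerically and track the effect on $\operatorname{mci}$. This uses:

- the description of all Gorenstein Betti sequences with a given Hilbert function [RZ1];
- an explicit three-case formula for $\operatorname{mci}$ [RZ2];
- a separately quoted monotonicity theorem for $\operatorname{mci}$;
- a long case analysis [RZ, Proposition 1.7 and Lemma 3.5].

The only later treatment I know is Zappalà's shorter reformulation [Z, §4], which separates the two parities of $|F|$. It meets the same unwanted pair. It removes the pair by passing to another ideal with the same Betti numbers, again using [RZ1] and [RZ2]; see [Z, Theorem 4.10].

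### What is new

The proof below uses none of the four ingredients above, and it needs no analysis of cancellations in mapping cones. The main new step is Lemma 3: *every almost complete intersection has a link of degrees $D^*$ in which the unwanted pair does not occur.* In addition, Lemma 1 explains the strict inequalities of condition 3 in both directions at once.

Linking to a Gorenstein ideal is the strategy of [BE] and [RZ], and Lemma 2 is a form of the usual linkage formula. Lemma 3 rests on the classical principle that Koszul relations which are minimal syzygies lower the Betti numbers of a link; see [AKM] and [CVW].

The appendix, which is not used in the proof, rederives the formula for $\operatorname{mci}$. Thus the explicit numerical form of the theorem is also independent of [RZ2].

## 2. Standard facts

We quote two classical results.

**(L) Linkage** [PS]. Let $Z$ be a complete intersection whose degrees have sum $\sigma$. Then $I\mapsto I'=Z:I$ is an involution on the Artinian ideals properly containing $Z$, and
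$$I'/Z\cong\operatorname{Ext}^3_R(R/I,R)(-\sigma).$$
So if $I$ has Betti sequence $(D,E,F)$, the minimal generators of $I'/Z$ have degrees $\sigma-F$. In particular, $I$ is Gorenstein with $F=\{\theta\}$ if and only if $I'=Z+(f)$ for a form $f$ of degree $\sigma-\theta$.

**(BE) The graded Buchsbaum–Eisenbud theorem** [BE]; see also [IK, Theorem B.2]. An Artinian Gorenstein ideal has a Betti sequence of the form $\beta=(G,\theta-G,\{\theta\})$, where $G=\{g_1,\dots,g_m\}$ and $m$ is odd.

For such a $\beta$, let $\mathcal M$ be the vector space of alternating $m\times m$ matrices whose $(i,j)$ entry lies in $\mathfrak m_{\theta-g_i-g_j}$. For $M\in\mathcal M$, let $J(M)$ be generated by the signed submaximal Pfaffians $p_i(M)\in R_{g_i}$. The Artinian ideals with Betti sequence $\beta$ are exactly those $J(M)$ which are Artinian.

We also use two elementary observations.

**(O) Openness.** For three forms of fixed positive degrees, being a regular sequence is a Zariski open condition. Indeed, it says that their ideal contains $R_n$ for some $n$, and for each $n$ this is a maximal rank condition. For forms of fixed degrees in an ideal $I$, linear independence modulo $\mathfrak mI$ is also open. Since $k$ is infinite, two nonempty open subsets of a finite-dimensional vector space meet.

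**(P) Prime avoidance.** For an Artinian ideal $I$, let $I_{\le s}$ be the ideal generated by its forms of degree at most $s$. Put
$$e_i(I)=\min\{s:\operatorname{ht}I_{\le s}\ge i\},\qquad e(I)=(e_1(I),e_2(I),e_3(I)).$$
Then $I$ contains a regular sequence of degrees $c_1\le c_2\le c_3$ if and only if $(c_1,c_2,c_3)\ge e(I)$.

Necessity is clear. For sufficiency, suppose $h_1,\dots,h_{i-1}$ have been chosen. The associated primes of their ideal have height $i-1$, so none contains $I_{\le c_i}$ or $\mathfrak m$. Hence none contains the vector space $I_{c_i}$, and we choose $h_i\in I_{c_i}$ outside all of them.

**Existence of $\operatorname{mci}\beta$.** This was first shown in [RZ2]. It also follows from the irreducibility of the Pfaffian family, an idea used by Diesel [Di].

By (P), we need a least element among the triples $e(J)$, where $J$ has Betti sequence $\beta$. Take such an ideal $J(M_1)$. Write a regular sequence of degrees $e(J(M_1))$ in it as $h_i=\sum_j r_{ij}p_j(M_1)$, with the $r_{ij}$ homogeneous. Keep the $r_{ij}$ fixed and vary the matrix. By (O), on a nonempty open subset of $\mathcal M$ the ideal $J(M)$ is Artinian and $e(J(M))\le e(J(M_1))$. Any two such subsets meet, so any two of our triples lie above a common third. A triple of least sum is therefore the least one.

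Consequently
$$e(J)\ge\operatorname{mci}\beta\ \text{ for all $J$ with Betti sequence $\beta$, with equality for some $J$.}\tag{2.1}$$

## 3. Three lemmas

Let $Z$ be a complete intersection contained in an Artinian ideal $I$. Among three homogeneous generators of $Z$, choose some that form a basis of the image of $Z$ in $I/\mathfrak mI$. After subtracting $k$-linear combinations of these, the remaining generators lie in $\mathfrak mI$.

Let $A$ be the multiset of degrees of the first group of generators, and $N$ that of the second. We say that $Z$ has **type $(A,N)$ in $I$**. The type is independent of the choices, since $A$ records the graded dimension of the image.

**Lemma 1.** *Let $I$ be an Artinian ideal whose minimal generators have degrees $G$, and let $|A|+|N|=3$. Then $I$ contains a complete intersection of type $(A,N)$ if and only if*
$$A\subseteq G\quad\text{and}\quad A\sqcup(N-1)\ge e(I).$$

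*Proof.* Suppose $Z$ has type $(A,N)$. Clearly $A\subseteq G$. A form of degree $s$ in $\mathfrak mI$ lies in $I_{\le s-1}$. So if $A\sqcup(N-1)=\{c_1\le c_2\le c_3\}$, then $I_{\le c_i}$ contains $i$ of the three generators of $Z$. Hence it has height at least $i$.

Conversely, by (P), $I$ contains a regular sequence of degrees $A\sqcup(N-1)$. One at a time, multiply each member corresponding to $N-1$ by a linear form that is a nonzerodivisor modulo the other two members. This gives a regular sequence in the vector space
$$\prod_{a\in A}I_a\times\prod_{s\in N}(\mathfrak mI)_s.$$
Since $A\subseteq G$, this space also contains a triple whose $A$-components are independent modulo $\mathfrak mI$. By (O), some triple has both properties. ∎

**Lemma 2.** *Let $Z$ be a complete intersection of degrees $D^*$. Let $Q=Z+(f)$, where $f\notin Z$ has degree $d_0$, and let $E,F$ be the last two terms of the Betti sequence of $Q$. Then $J=Z:Q$ is Gorenstein, with a Betti sequence $(G,\theta-G,\{\theta\})$. If $Z$ has type $(A,N)$ in $J$, then*
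$$G=(\sigma-F)\sqcup A.\tag{3.1}$$
*If moreover $Q$ is an almost complete intersection, then*
$$E=(d-F)\sqcup(d_0+A)\sqcup(\sigma-N).\tag{3.2}$$

*Proof.* The first assertion follows from (L) and (BE). The minimal generators of $J/Z$ have degrees $G\setminus A$ by the definition of $A$, and degrees $\sigma-F$ by (L). This proves (3.1).

Write $[X]=\sum_{s\in X}t^s$, counting multiplicities. Since $J=Z:f$, there is an exact sequence
$$0\to (R/J)(-d_0)\xrightarrow{\ f\ }R/Z\to R/Q\to0.$$
Taking Hilbert series and multiplying by $(1-t)^3$ gives
$$1-t^{d_0}-[D^*]+[E]-[F]=\big(1-[D^*]+[\sigma-D^*]-t^\sigma\big)-\big(t^{d_0}-[d_0+G]+[\sigma-G]-t^\sigma\big).$$
By (3.1), $[\sigma-G]=[F]+[\sigma-A]$. Hence $[E]=[d_0+G]+[\sigma-N]$, which is (3.2). ∎

**Lemma 3.** *Every almost complete intersection $Q$ with Betti sequence $(D,E,F)$ can be written as in Lemma 2 so that $A$ has no two-element submultiset with sum $\theta$.*

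*Proof.* The ideal $Q$ has height three and is obtained from $Q_{\le d_i}$ by adding at most $3-i$ forms. So $\operatorname{ht}Q_{\le d_i}\ge i$, that is, $D^*\ge e(Q)$. By Lemma 1, some complete intersection $Z$ has type $(D^*,\emptyset)$ in $Q$. Then $Q=Z+(f)$ with $\deg f=d_0$. Let $(A,N)$ be the type of $Z$ in $J=Z:f$.

Suppose two members of $A$ have sum $\theta$. Then $Z=(u,v,w)$, where $v,w$ are independent modulo $\mathfrak mJ$ and $\deg v+\deg w=\theta$. Therefore
$$\deg u=\sigma-\theta=\deg f.$$
By (O), there is a scalar $\lambda\ne0$ such that $u'=u+\lambda f$, $v$, $w$ is a regular sequence. Put $Z'=(u',v,w)$. It has degrees $D^*$, and $Q=Z'+(f)$. Let $(A',N')$ be its type in $J'=Z':f$. It suffices to show that $|A'|\le1$.

The syzygy module
$$U=\{(a_0,a_1,a_2,a_3)\in R^4: a_0f+a_1u'+a_2v+a_3w=0\}$$
has $|E|$ minimal generators, and $|E|=|F|+3$ by counting ranks. It contains the two Koszul relations
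$$(0,v,-u',0),\qquad(0,w,0,-u').$$
The linear map $a_0+\lambda a_1$ sends $U$ into $J$, and sends these relations to $\lambda v$ and $\lambda w$. So the two relations are independent modulo $\mathfrak mU$.

On the other hand, the linear map $a_0$ sends $U$ onto $J'$ and kills both relations. Hence $J'$ needs at most $|F|+1$ generators. By (3.1) it needs exactly $|F|+|A'|$. Thus $|A'|\le1$. ∎

## 4. Proof of the theorem

We first restate two of the conditions. Consider the splitting of $D^*$ given by
$$A_0=\overline D\sqcup T,\qquad N_0=S\setminus T,$$
so that $G_0=(\sigma-F)\sqcup A_0$. Since $d_0+T=\sigma-T$, the last two requirements of condition 1 together say
$$E=(d-F)\sqcup(d_0+A_0)\sqcup(\sigma-N_0).\tag{1'}$$

Condition 3 says
$$A_0\sqcup(N_0-1)\ge\operatorname{mci}\beta.\tag{3'}$$
Indeed, the increasing arrangement of the left side is obtained from $(d_1,d_2,d_3)$ by subtracting one from the first $\mu_{N_0}(s)$ entries equal to $s$, for each $s$. So (3') requires $d_i\ge e_i$ everywhere, with strict inequality at those positions. As $e_1\le e_2\le e_3$, it suffices to test strictness at the last such position for each $s$. That is the index in condition 3.

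**Necessity.** Let $Q$ be an almost complete intersection with Betti sequence $(D,E,F)$. Counting ranks gives $|E|=|F|+3$. Since $Q$ has an even number of minimal generators, it is not Gorenstein, so $|F|\ge2$.

Choose $Z$ by Lemma 3, and let $J,G,A,N$ be as in Lemma 2. We claim that $(A,N)=(A_0,N_0)$. By (3.2), $\sigma-\widehat E=(\theta-A)\sqcup N$. Intersecting with $D^*=A\sqcup N$ gives
$$S=N\sqcup T',\qquad \overline D=A\setminus T',\qquad\text{where } T'=A\cap(\theta-A).$$
No two members of $A$ have sum $\theta$, so $T'$ is either $\emptyset$ or $\{\theta/2\}$. By (3.1) and (BE), the number $|G|=|F|+|\overline D|+|T'|$ is odd.

If $T'=\emptyset$, then $|F|+|\overline D|$ is odd, so $T=\emptyset$. If $T'=\{\theta/2\}$, then $|F|+|\overline D|$ is even and $\theta/2\in S$, so $T=\{\theta/2\}$. Thus $T'=T$, which proves the claim.

Now (3.2) is (1'). Equation (3.1) says $G=G_0$, so $J$ has Betti sequence $\beta$ and condition 2 holds. Finally, Lemma 1 and (2.1) give
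$$A_0\sqcup(N_0-1)\ge e(J)\ge\operatorname{mci}\beta,$$
which is (3').

**Sufficiency.** Assume conditions 1–3. By (2.1), choose $J$ with Betti sequence $\beta$ and $e(J)=\operatorname{mci}\beta$. Since $A_0\subseteq G_0$ and (3') holds, Lemma 1 gives a complete intersection $Z$ of type $(A_0,N_0)$ in $J$. Its degrees are $D^*$. We have $Z\ne J$, because their last shifts $\sigma$ and $\theta$ differ.

Put $Q=Z:J$. By (L), $J=Z:Q$ and $Q=Z+(f)$, where $f\notin Z$ has degree $\sigma-\theta=d_0$. By (3.1), the last term of the Betti sequence of $Q$ is
$$\sigma-(G_0\setminus A_0)=F.$$
As $|F|\ge2$, the ideal $Q$ is not a complete intersection. So its four generators, of degrees $D$, are minimal. By (3.2) and (1'), the middle term of its Betti sequence is $E$. ∎

## Appendix. The value of $\operatorname{mci}$

Nothing above depends on this appendix. Assume, as in [RZ], that $k$ is algebraically closed. Let $\beta=(G,\theta-G,\{\theta\})$ be a Gorenstein Betti sequence, with $G=\{g_1\le\dots\le g_m\}$ and $m=2n+1$. Write $i\sim j$ if $i\ne j$ and $g_i+g_j<\theta$. Put
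$$c_j=\#\{i:i\sim j\}-(m-j).$$
Note that $c_j\le j-1$.

**Proposition.** *For $r=1,2,3$, the $r$-th entry of $\operatorname{mci}\beta$ is $s_r=\max\{g_j:c_j<r\}$.*

*Proof.* Let $L$ be the space of alternating scalar matrices $X=(x_{il})$ with $x_{il}=0$ unless $i\sim l$. Recall that the Pfaffian vector $p(X)$ spans $\ker X$ whenever it is nonzero. Set
$$W_j=\{(X,v)\in L\times k^m:\ Xv=0,\ v_1=\dots=v_{j-1}=0,\ v_j=1\}.$$
For $i\sim j$, the equation $(Xv)_i=0$ reads $x_{ij}=-\sum_{l>j}x_{il}v_l$. It determines $x_{ij}$ from $v$ and entries outside row and column $j$. For the other $i\ne j$ the equation is trivial. The $j$-th equation follows from the rest, since $v^{\mathsf T}Xv=0$. So $W_j$ is an affine space of dimension $\dim L-c_j$.

*Upper bound.* For $q\in k^3\setminus\{0\}$, evaluation at $q$ is a linear surjection $\mathcal M\to L$. Hence the triples $(M,q,v)$ with $q\ne0$ and $(M(q),v)\in W_j$ form an algebraic set of dimension $\dim\mathcal M+3-c_j$. For general $M$, the ideal $J(M)$ is Artinian, and for every $j$ the fibre of this set over $M$ is empty or has dimension at most $3-c_j$.

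Let $q\ne0$ be a zero of $J(M)_{\le s_r}$. The first nonzero coordinate of $p(M(q))$ has an index $j$ with $g_j>s_r$, so $c_j\ge r$. A multiple $v$ of $p(M(q))$ satisfies $(M(q),v)\in W_j$. Thus the zero set of $J(M)_{\le s_r}$ has dimension at most $3-r$, and $e_r(J(M))\le s_r$.

*Lower bound.* Let $J(M)$ be Artinian and let $c_j<r$. The closure $\Omega$ of the image of $W_j$ in $L$ is irreducible and contains $0$. The Pfaffians $p_1,\dots,p_{j-1}$ vanish on it.

Since $p_j(M)\ne0$, some $X\in L$ has $p_j(X)\ne0$, and we may set its $j$-th row and column to zero. The fibre of $W_j\to\Omega$ over this $X$ is a single point. So $\dim\Omega=\dim W_j=\dim L-c_j$.

The graph of $q\mapsto M(q)$ meets $k^3\times\Omega$ at the origin. By the affine dimension theorem, the intersection has dimension at least $3-c_j$. Hence the ideal $(p_1(M),\dots,p_{j-1}(M))$ has height at most $c_j<r$. It contains $J(M)_{\le g_j-1}$, so $e_r(J(M))\ge g_j$. ∎

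To recover the formula of [RZ2], put
$$B=\{3\le j\le n+1: g_j+g_{2n+4-j}\ge\theta\},\qquad C=\{4\le j\le n+2: g_j+g_{2n+5-j}\ge\theta\}.$$
For $j>r$, the inequality $c_j<r$ says that $j\not\sim l$, where $l$ is the $(m-j+r)$-th element of $\{1,\dots,m\}\setminus\{j\}$. The Gaeta–Diesel inequalities [Di] give $j\sim l$ whenever $j\ne l$ and $j+l\le2n+3$. So for $r=1,2,3$ the set $\{j:c_j<r\}$ is, respectively,
$$\{1\},\qquad\{1,2\}\cup B,\qquad\{1,2,3\}\cup C\cup(2n+4-B).$$
Taking maxima gives the three cases quoted in [RZ, Theorem 1.6]:
$$\operatorname{mci}\beta=\begin{cases}(g_1,\ g_{\max B},\ g_{2n+4-\min B})&\text{if }B\ne\emptyset,\\ (g_1,\ g_2,\ g_{\max C})&\text{if }B=\emptyset\ne C,\\ (g_1,\ g_2,\ g_3)&\text{if }B=C=\emptyset.\end{cases}$$
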